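\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\abf}{\mathrm{abf}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Chen ranks and jump loci in group extensions]{Chen ranks and jump loci
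in group extensions, via commutators and eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Suciu's theorems comparing the Alexander invariants,
Chen ranks, and cohomology jump loci of a group $G$ with those of a normal
subgroup $K$, when $G/K$ is abelian and $H_1(K)$ injects into $H_1(G)$.
The proofs use one lemma on commutators and the fact that commuting matrices
have a common eigenvector. They show that the Chen ranks agree in degrees
at least $2$ even if the extension does not split. They also remove most of the
formality hypotheses. One case of the original theorem on resonance is false;
we give a counterexample and a corrected statement.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{Overview}
Consider a short exact sequence of groups,
\begin{equation}
\label{eq:ext}
1\longrightarrow K\xrightarrow{\ \iota\ } G\longrightarrow Q\longrightarrow 1,
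\end{equation}
with $Q$ abelian. The main results of Suciu's paper \cite{Su}, Theorems
1.2--1.6 there, compare the invariants of $K$ and $G$ when the sequence remains
exact on first homology. They generalize work of Papadima and Suciu on
Bestvina--Brady groups \cite{PS}, and they are applied to Milnor fibrations in
\cite{Su-mf}. We reprove all five theorems by elementary means, under weaker
hypotheses. A few of their assertions are false as printed. We list these in
\S\ref{intro:corr}, and we prove all the others.

Throughout, $\kk$ is one of $\Z$, $\Q$, or $\Z_p=\Z/p\Z$ with $p$ prime. We call
\eqref{eq:ext} \emph{$\kk$-exact} if $H_1(K;\kk)\to H_1(G;\kk)$ is injective.
The $\ab$-exact, $\abf$-exact, and $p$-exact sequences of \cite{Su} are
$\Z$-exact, $\Q$-exact, and $\Z_p$-exact, respectively. Every $\Z$-exact
sequence is $\Q$-exact. If a sequence is $\kk$-exact, then $Q$ acts trivially
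on $H_1(K;\kk)$. The converse holds for split sequences, since then
$H_1(G;\kk)=H_1(K;\kk)_Q\oplus H_1(Q;\kk)$.

\subsection{Alexander invariants and Chen ranks}
Call an abelian group \emph{$\kk$-admissible} if it embeds in a $\kk$-module.
This is no condition for $\Z$; it means torsion-free for $\Q$, and elementary
$p$-abelian for $\Z_p$. Put $\gamma^{\kk}_1G=G$. Let $\gamma^{\kk}_{n+1}G$ be
the smallest subgroup of $\gamma^{\kk}_nG$ that contains $[G,\gamma^{\kk}_nG]$
and has $\kk$-admissible quotient. In the three cases, this subgroup is
\[
[G,\gamma^{\kk}_nG],\qquad \sqrt{[G,\gamma^{\kk}_nG]},\qquad
[G,\gamma^{\kk}_nG]\,(\gamma^{\kk}_nG)^p,
\]
where $\sqrt{S}$ is the set of elements having a positive power in $S$. These
are the usual, rational, and mod-$p$ lower central series. They are preserved
by homomorphisms, and we write $\gr^{\kk}(G)$ for the associated graded Lie
algebras. Set
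\[
G'_{\kk}=\gamma^{\kk}_2G=\ker\big(G\to H_1(G;\kk)\big),\qquad
G''_{\kk}=(G'_{\kk})'_{\kk}.
\]
The \emph{Alexander invariant} is $B_{\kk}(G)=G'_{\kk}/G''_{\kk}$, on which
$G/G'_{\kk}$ acts by conjugation. We omit $\kk$ from the notation when $\kk=\Z$.

The \emph{LCS ranks} $\phi_n(G)$ and the \emph{Chen ranks} $\theta_n(G)$ are
the ranks of $\gr_n(G)$ and $\gr_n(G/G'')$. Their modular versions
$\phi^p_n(G)$ and $\theta^p_n(G)$ are the dimensions of $\gr^{\kk}_n(G)$ and
$\gr^{\kk}_n(G/G''_{\kk})$ for $\kk=\Z_p$.

\begin{theorem}
\label{thm:A}
Suppose \eqref{eq:ext} is $\kk$-exact and $Q$ is a $\kk$-admissible abelian
group. Then:
\begin{enumerate}
\item \label{A1} The map $\iota$ induces an isomorphism
$B_{\kk}(K)\cong B_{\kk}(G)$ of modules over $K/K'_{\kk}$.
\item \label{A2} The map $\iota$ induces isomorphisms of graded Lie algebras,
\[
\gr^{\kk}_{\ge2}(K)\cong\gr^{\kk}_{\ge2}(G),\qquad
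\gr^{\kk}_{\ge2}(K/K''_{\kk})\cong\gr^{\kk}_{\ge2}(G/G''_{\kk}).
\]
For $\kk=\Q$, it also induces
$\gr^{\Q}_{\ge2}(K/K'')\cong\gr^{\Q}_{\ge2}(G/G'')$.
\item \label{A3} For $\kk=\Z$ or $\Q$, we have $\theta_1(K)\le\theta_1(G)$,
while $\phi_n(K)=\phi_n(G)$ and $\theta_n(K)=\theta_n(G)$ for all $n\ge2$.
For $\kk=\Z_p$, the same is true of $\phi^p_n$ and $\theta^p_n$.
\end{enumerate}
\end{theorem}

This covers \cite[Theorems 1.2--1.4]{Su}. There, part \eqref{A2} and the
equalities in part \eqref{A3} are obtained only for split extensions; in
general, only $\theta_n(K)\le\theta_n(G)$ is shown.

\subsection{Characteristic varieties}
For a finitely generated group $G$, let $\T_G=\Hom(G,\C^*)$. Its identity
component is $\T^0_G=\Hom(G_{\abf},\C^*)$, where $G_{\abf}=G/G'_{\Q}$.
For $k\ge1$, set
\[
\V_k(G)=\{\rho\in\T_G\mid\dim H^1(G;\C_\rho)\ge k\},\qquad
\W_k(G)=\V_k(G)\cap\T^0_G.
\]
Using homology instead replaces $\rho$ by $\rho^{-1}$, which does not affect
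the next statement. It corresponds to \cite[Theorem 1.5]{Su}.

\begin{theorem}
\label{thm:B}
Suppose the groups in \eqref{eq:ext} are finitely generated and $Q$ is abelian.
\begin{enumerate}
\item \label{B1} If the sequence is $\Z$-exact, then $\iota^*$ maps
$\V_k(G)\setminus\{1\}$ into $\V_k(K)\setminus\{1\}$ for all $k\ge1$, and onto
it for $k=1$.
\item \label{B2} If the sequence is $\Q$-exact and $Q$ is torsion-free, then
the same holds with $\W_k$ in place of $\V_k$.
\end{enumerate}
\end{theorem}

\subsection{Resonance varieties}
The resonance variety $\RR_k(G)$ consists of the classes $a\in H^1(G;\C)$ for
which the space
\begin{equation}
\label{eq:aomoto}
\{b\in H^1(G;\C)\mid a\cup b=0\}/\C a
\end{equation}
has dimension at least $k$. The group $G$ is \emph{graded formal} if the natural
map from its holonomy Lie algebra to $\gr(G)\otimes\C$ is an isomorphism (see
\S\ref{subsec:holo}). Every $1$-formal group is graded formal \cite{SW-forum}.

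\begin{theorem}
\label{thm:C}
Suppose the groups in \eqref{eq:ext} are finitely generated, $Q$ is abelian,
and the sequence is $\Q$-exact. Then $\iota^*$ maps $\RR_k(G)\setminus\{0\}$
into $\RR_k(K)\setminus\{0\}$ for all $k\ge1$. If $K$ is graded formal, then
this map is onto for $k=1$.
\end{theorem}

This covers cases (2) and (3) of \cite[Theorem 1.6]{Su}, where both $G$ and $K$
are assumed $1$-formal. It also gives the inclusions asserted in case (1),
where the sequence splits, $Q$ acts trivially on $H_1(K;\Q)$, and $G$ is graded
formal.

\subsection{Corrections}
\label{intro:corr}
The following assertions of \cite{Su} do not hold as printed.

(a) \emph{Surjectivity in case \textup{(1)} of \cite[Theorem 1.6]{Su}.}
This fails for $G=F_2\times F_2$; see Example~\ref{ex:square}. What remains true
in that case is recorded in Remark~\ref{rem:image}.

(b) \emph{Base points in \cite[Theorems 1.5 and 1.6]{Su}.}
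Each of the conditions $1\in\V_k(G)$, $1\in\W_k(G)$, and $0\in\RR_k(G)$ is
equivalent to $k\le b_1(G)$. Since $b_1(K)\le b_1(G)$, Theorems \ref{thm:B} and
\ref{thm:C} remain true with the base points included, unless
$b_1(K)<k\le b_1(G)$. In that range the inclusions fail at the base point, as
for $K=\Z$, $G=\Z^2$, and $k=2$.

(c) \emph{Two misprints.}
In \cite[Theorem 1.4(3)]{Su}, the groups $K''$ and $G''$ must be read as their
mod-$p$ versions, which are the ones used in the proof there; see
Example~\ref{ex:mod2}. In \cite[Theorem 1.6]{Su}, the surjection arrow for
$k>1$ should be an ordinary arrow, as \cite[\S17]{Su} itself explains.

\subsection{Methods and earlier work}
In \cite{Su}, the Chen ranks are compared through Massey's correspondence
\cite{Ma} and three versions of the Falk--Randell theorem \cite{FR}. The latter
are now instances of a general theorem of Darn\'e and Suciu on semidirect
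products \cite{DS}. The jump loci are first identified with supports of exterior
powers of Alexander invariants, and the results on resonance also use the BGG
correspondence and the tangent cone theorem of \cite{DPS}. We use none of these.

Our ingredients are classical. The equality $K'_{\kk}=G'_{\kk}$, and with it
Theorem~\ref{thm:A}\eqref{A1}, is taken from \cite{Su}. Lemma~\ref{lem:comm}
for $\kk=\Z$ is a standard principle going back to Hall and Robinson
\cite{Ha,Ro}. It underlies the Falk--Randell theorem and its variants; see
\cite{BG,Da,DS}. The integral case of Proposition~\ref{prop:lcs} should be
regarded as folklore. The Hochschild--Serre sequence has been used to compare
the jump loci of finite covers, see \cite{DP} and
\cite[Proposition B.3]{Su-toul}, and the link between resonance and
representations of the holonomy Lie algebra is well known \cite{DPS}. Our
contribution is to observe that these tools suffice.

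\subsection{Organization}
Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C} are proved in
\S\ref{sect:lcs}, \S\ref{sect:cv}, and \S\ref{sect:res}, respectively.
The counterexamples are in \S\ref{sect:ex}.

\section{Lower central series in group extensions}
\label{sect:lcs}

In this section we show that the lower central series of $K$ and $G$ consist of
the same subgroups from the second term on.

\subsection{A commutator lemma}
The whole section rests on the following fact.

\begin{lemma}
\label{lem:comm}
Let $K\triangleleft G$. If $[G,K]\subseteq K'_{\kk}$, then
$[G,\gamma^{\kk}_nK]\subseteq\gamma^{\kk}_{n+1}K$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Write $K_n=\gamma^{\kk}_nK$. By hypothesis, $G$ acts trivially on $K/K_2$.
Assume that it acts trivially on $K_n/K_{n+1}$, and put $A=K_{n+1}/K_{n+2}$.
Since $A$ is central in $K/K_{n+2}$, the commutator map $K\times K_n\to A$ is a
homomorphism in each variable. It kills $K\times K_{n+1}$. It also kills
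$K_2\times K_n$, because $A$ is $\kk$-admissible. Hence it induces a
$G$-equivariant map
\[
K/K_2\times K_n/K_{n+1}\longrightarrow A,
\]
and so $G$ fixes the image $A_0$ of $[K,K_n]$ in $A$ pointwise.

If $\kk=\Z$, then $A_0=A$. If $\kk=\Q$, then $A$ is torsion-free and $A/A_0$ is
torsion, so $G$ fixes $A$. If $\kk=\Z_p$, then $A$ is generated by $A_0$ and the
classes of $y^p$ with $y\in K_n$. For $g\in G$ we have $gyg^{-1}=yv$ with
$v\in K_{n+1}$. Modulo $K_{n+2}$, the element $v$ commutes with $y$ and $v^p=1$,
so $g$ fixes the class of $y^p$. In all cases, $G$ acts trivially on $A$.
\end{proof}

\begin{proposition}
\label{prop:lcs}
Let $K\triangleleft G$. If $K'_{\kk}=G'_{\kk}$, then
$\gamma^{\kk}_nK=\gamma^{\kk}_nG$ for all $n\ge2$.
\end{proposition}

\begin{proof}
We have $[G,K]\subseteq G'_{\kk}=K'_{\kk}$, so Lemma~\ref{lem:comm} applies.
Suppose $\gamma^{\kk}_nK=\gamma^{\kk}_nG$. Then $\gamma^{\kk}_{n+1}K$ contains
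$[G,\gamma^{\kk}_nG]$ and has $\kk$-admissible quotient in $\gamma^{\kk}_nG$.
By minimality, it contains $\gamma^{\kk}_{n+1}G$. The reverse inclusion holds
for any subgroup $K$.
\end{proof}

\subsection{Integral and rational series}
The next lemma, which is well known (cf.\ \cite[\S7]{BL}), translates between
the notations for $\kk=\Z$ and $\kk=\Q$. We use two textbook facts
\cite[\S16.2]{KM}: the torsion elements of a nilpotent group form a subgroup,
and roots are unique in a torsion-free nilpotent group. In a group of the
latter kind, if $y$ commutes with $x^m$ for some $m\ge1$, then
$(yxy^{-1})^m=x^m$, and so $y$ commutes with $x$.

\begin{lemma}
\label{lem:rat}
For every group $G$, the following hold.
\begin{enumerate}
\item \label{r1} $\gamma^{\Q}_nG=\sqrt{\gamma_nG}$ for all $n$. Hence
$\gr_n(G)\to\gr^{\Q}_n(G)$ has torsion kernel and cokernel.
\item \label{r2} The map $\gr^{\Q}(G/G'')\to\gr^{\Q}(G/G''_{\Q})$ is an
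isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{r1} Assume the equality for $n$. Each element of $\gamma^{\Q}_nG$ has a
power that is central in the torsion-free nilpotent group
$G/\sqrt{\gamma_{n+1}G}$, so it is itself central there. Thus
$\gamma_{n+1}G\subseteq[G,\gamma^{\Q}_nG]\subseteq\sqrt{\gamma_{n+1}G}$.
Taking roots gives the equality for $n+1$.

\eqref{r2} Put $M=G/G''$, $N=G''_{\Q}/G''$, and $P=M/\gamma^{\Q}_nM$. The group
$P$ is torsion-free nilpotent and $P'$ is abelian. So $P'_{\Q}=\sqrt{P'}$ is
torsion-free abelian, that is, $P''_{\Q}=1$. Hence $N\subseteq\gamma^{\Q}_nM$
for all $n$, and \eqref{r1} gives $\gamma^{\Q}_n(M/N)=(\gamma^{\Q}_nM)/N$.
\end{proof}

\subsection{Alexander invariants and Chen ranks}
We can now prove the first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $Q$ is $\kk$-admissible, $G'_{\kk}\subseteq K$. Since the sequence is
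$\kk$-exact, $K\cap G'_{\kk}=K'_{\kk}$. Therefore $K'_{\kk}=G'_{\kk}$, and so
$K''_{\kk}=G''_{\kk}$. This proves \eqref{A1}.

Write $N=K''_{\kk}=G''_{\kk}$. Then
$(K/N)'_{\kk}=K'_{\kk}/N=G'_{\kk}/N=(G/N)'_{\kk}$. Proposition~\ref{prop:lcs},
applied to $K\triangleleft G$ and to $K/N\triangleleft G/N$, gives the two
displayed isomorphisms in \eqref{A2}. The third isomorphism follows from
Lemma~\ref{lem:rat}\eqref{r2}.

For $n\ge2$, part \eqref{A3} follows by taking ranks, using
Lemma~\ref{lem:rat}\eqref{r1} when $\kk=\Q$. For $n=1$, it follows from the
injectivity of $H_1(K;\kk)\to H_1(G;\kk)$.
\end{proof}

In \S\ref{sect:res} we need a variant in which $Q$ may have torsion.

\begin{corollary}
\label{cor:rat}
If \eqref{eq:ext} is $\Q$-exact and $Q$ is abelian, then the map
$\gr_n(K)\otimes\Q\to\gr_n(G)\otimes\Q$ is injective for $n=1$ and bijective
for $n\ge2$.
\end{corollary}

\begin{proof}
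The case $n=1$ is the hypothesis. We have
$G'\subseteq K\cap G'_{\Q}=K'_{\Q}$. By Lemma~\ref{lem:comm} and induction,
$\gamma_nG\subseteq\gamma^{\Q}_nK$ for all $n\ge2$. By
Lemma~\ref{lem:rat}\eqref{r1}, each element of $\gamma_nG$ then has a positive
power in $\gamma_nK$. So $\gr_n(K)\to\gr_n(G)$ has torsion kernel and cokernel.
\end{proof}

\begin{remark}
Although we do not use it, Massey's correspondence in its three forms
\cite[\S6]{Su} is immediate from the definitions. Put $M=G/G''_{\kk}$, so that
$\gamma^{\kk}_2M=B_{\kk}(G)$, and let $I$ be the augmentation ideal. Since
$[g,x]=(g-1)x$, we have $[M,L]=IL$ for every submodule $L$ of $B_{\kk}(G)$.
By induction, $\gamma^{\kk}_{n+2}M=I^nB_{\kk}(G)$ for $\kk=\Z$ or $\Z_p$. For
$\kk=\Q$, the same holds after tensoring with $\Q$.
\end{remark}

\section{Characteristic varieties in group extensions}
\label{sect:cv}

Here we realize the twisted cohomology groups of $G$ as eigenspaces for the
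action of $Q$ on the twisted cohomology of $K$.

\subsection{An eigenvector lemma}
For every $G$-module $A$, there is an exact sequence of Hochschild and Serre
\cite{HS1},
\begin{equation}
\label{eq:hs}
0\to H^1(Q;A^K)\to H^1(G;A)\to H^1(K;A)^Q\to H^2(Q;A^K).
\end{equation}

\begin{lemma}
\label{lem:eigen}
Suppose $K$ is finitely generated, and $Q$ is abelian and acts trivially on
$H^1(K;\C)$. Let $\rho\colon G\to\C^*$ be a character, and put $\sigma=\rho|_K$.
\begin{enumerate}
\item \label{e1} If $\rho\ne1$, then $H^1(G;\C_\rho)$ embeds in
$H^1(K;\C_\sigma)$. If moreover $\sigma=1$, then $H^1(G;\C_\rho)=0$.
\item \label{e2} If $\sigma\ne1$ and $H^1(K;\C_\sigma)\ne0$, then
$H^1(G;\C_{\rho\chi})\ne0$ for some character $\chi$ of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\ne1$. The $Q$-module $(\C_\rho)^K$ is either zero or a nontrivial
character. In both cases its cohomology vanishes, because multiplication by a
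central element of a group induces the identity on cohomology. Hence
\eqref{eq:hs} gives
\begin{equation}
\label{eq:inv}
H^1(G;\C_\rho)\cong H^1(K;\C_\rho)^Q.
\end{equation}
If $\sigma=1$, then $Q$ acts on $H^1(K;\C_\rho)=H^1(K;\C)\otimes\C_\rho$ through
the nontrivial character $\rho$, so there are no nonzero invariants. This proves
\eqref{e1}.

In \eqref{e2}, the abelian group $Q$ acts on the nonzero, finite-dimensional
space $H^1(K;\C_\rho)$. So it has a common eigenvector, with eigencharacter
$\chi^{-1}$, say. This is a nonzero invariant vector in
$H^1(K;\C_{\rho\chi})=H^1(K;\C_\rho)\otimes\C_\chi$. Since $\rho\chi$ restricts
to $\sigma\ne1$, formula \eqref{eq:inv} applies to $\rho\chi$.
\end{proof}

\subsection{Restricting characters}
The second theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In both cases, $Q$ acts trivially on $H^1(K;\C)$. The inclusions follow from
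Lemma~\ref{lem:eigen}\eqref{e1}, since $\iota^*(\T^0_G)\subseteq\T^0_K$.

In case \eqref{B1}, let $1\ne\sigma\in\V_1(K)$. Since $K_{\ab}$ embeds in
$G_{\ab}$ and $\C^*$ is divisible, $\sigma$ extends to some $\rho\in\T_G$.
Lemma~\ref{lem:eigen}\eqref{e2} gives a point $\rho\chi\in\V_1(G)$ that
restricts to $\sigma$.

In case \eqref{B2}, let $1\ne\sigma\in\W_1(K)$. Now $K_{\abf}$ embeds in
$G_{\abf}$, so we may choose $\rho\in\T^0_G$. Since $Q$ is torsion-free,
$\chi\in\T^0_G$ as well. Hence $\rho\chi\in\W_1(G)$.
\end{proof}

\section{Resonance varieties in group extensions}
\label{sect:res}

We now run the same argument with Lie algebras in place of groups.

\subsection{Holonomy and resonance}
\label{subsec:holo}
Let $G$ be finitely generated and let $V=H_1(G;\C)$. The \emph{holonomy Lie
algebra} $\h(G)$ is the free Lie algebra on $V$, modulo the image of the map
$H_2(G;\C)\to\bigwedge^2V$ dual to the cup product. We use one standard fact
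about it \cite{MP,SW-jpaa}: the identity of $V$ extends to a natural surjection
\begin{equation}
\label{eq:psi}
\Psi\colon\h(G)\longrightarrow\gr(G)\otimes\C,
\end{equation}
which is bijective in degrees $1$ and $2$.

A \emph{character} of a Lie algebra $\g$ is a linear form $a$ that vanishes on
$\g'=[\g,\g]$. It defines a one-dimensional module $\C_a$. The characters of
$\h(G)$ are the elements of $V^*=H^1(G;\C)$.

\begin{lemma}
\label{lem:holo}
The space \eqref{eq:aomoto} is isomorphic to $H^1(\h(G);\C_a)$.
\end{lemma}

\begin{proof}
A linear form $d$ on $\h(G)$ is a cocycle precisely when
$x\mapsto\left(\begin{smallmatrix}a(x)&d(x)\\0&0\end{smallmatrix}\right)$ is a
morphism of Lie algebras. Such a morphism is determined by $b=d|_V$. A given
$b\in V^*$ occurs if and only if $a\wedge b$ kills the defining relations, that
is, if and only if $a\cup b=0$. The coboundaries are the multiples of $a$.
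\end{proof}

\begin{lemma}
\label{lem:eigen-lie}
Let $\fk$ be an ideal in a complex Lie algebra $\g$, finitely generated as a
Lie algebra. Suppose $\fq=\g/\fk$ is abelian and $[\g,\fk]\subseteq\fk'$.
Let $a$ be a character of $\g$, and put $s=a|_{\fk}$.
\begin{enumerate}
\item \label{l1} If $a\ne0$, then $H^1(\g;\C_a)$ embeds in $H^1(\fk;\C_s)$.
If moreover $s=0$, then $H^1(\g;\C_a)=0$.
\item \label{l2} If $s\ne0$ and $H^1(\fk;\C_s)\ne0$, then
$H^1(\g;\C_{a+c})\ne0$ for some character $c$ of $\fq$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence \eqref{eq:hs} also holds for Lie algebras \cite{HS2}, and
multiplication by a central element induces zero on cohomology. As before, it
follows that $H^1(\g;\C_a)\cong H^1(\fk;\C_a)^{\fq}$ for $a\ne0$. If $s=0$, then
$\fq$ acts on $H^1(\fk;\C_a)=(\fk/\fk')^*\otimes\C_a$ through $a\ne0$, which
proves \eqref{l1}. For \eqref{l2}, take a common eigenvector of $\fq$ in the
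finite-dimensional space $H^1(\fk;\C_a)$, with eigencharacter $-c$. It is
invariant in $H^1(\fk;\C_{a+c})$, and $a+c\ne0$.
\end{proof}

\subsection{Restricting cohomology classes}
It remains to find a suitable ideal in $\h(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $\g=\h(G)$ and $V=H_1(G;\C)$, and view $U=H_1(K;\C)$ as a subspace of $V$.
Let $\fk$ be the image of $\h(K)\to\g$; it is the subalgebra generated by $U$.
By Corollary~\ref{cor:rat} and \eqref{eq:psi} in degree $2$, we have
$[U,U]=[V,V]$ in $\g$. In particular, $[V,U]\subseteq\fk'$. Since $\ad v$ is a
derivation for $v\in V$, we get $[V,\fk]\subseteq\fk'$. Since $V$ generates
$\g$, we get $[\g,\fk]\subseteq\fk'$. Thus $\fk$ is an ideal, and $\g/\fk$ is
abelian because $[V,V]\subseteq\fk$. So Lemma~\ref{lem:eigen-lie} applies.

Let $0\ne a\in\RR_k(G)$ and $s=\iota^*a$. By Lemmas \ref{lem:holo} and
\ref{lem:eigen-lie}\eqref{l1}, we have $s\ne0$, and there are injections
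\[
H^1(\g;\C_a)\hookrightarrow H^1(\fk;\C_s)\hookrightarrow H^1(\h(K);\C_s).
\]
The second one is inflation along the surjection $\h(K)\to\fk$. Hence
$s\in\RR_k(K)$.

Now suppose $K$ is graded formal. By Corollary~\ref{cor:rat}, the composite
$\h(K)\to\gr(K)\otimes\C\to\gr(G)\otimes\C$ is injective. It factors through
$\g$, so $\h(K)\cong\fk$. Given $0\ne s\in\RR_1(K)$, extend it from $U$ to a
linear form $a$ on $V$. Lemma~\ref{lem:eigen-lie}\eqref{l2} gives a point
$a+c\in\RR_1(G)$ that restricts to $s$.
\end{proof}

\begin{remark}
\label{rem:image}
Suppose instead that $G$ is graded formal, as in case (1) of
\cite[Theorem 1.6]{Su}. Then $\fk\cong\gr(K)\otimes\C$, by
Corollary~\ref{cor:rat}, and the same proof determines the image exactly:
\[
\iota^*\big(\RR_1(G)\setminus\{0\}\big)=
\{s\ne0\mid H^1(\gr(K)\otimes\C;\C_s)\ne0\}.
\]
\end{remark}

\section{Discussion and examples}
\label{sect:ex}

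We end with the two counterexamples announced in \S\ref{intro:corr}. The first
shows that the formality hypothesis in Theorem~\ref{thm:C} cannot be moved from
$K$ to $G$.

\begin{example}
\label{ex:square}
Let $G=F_2\times F_2=\langle g_1,g_2\rangle\times\langle h_1,h_2\rangle$. This
group is graded formal, since $\gr(G)$ is a product of two free Lie algebras.
Let $K$ be the kernel of the split epimorphism $G\to\Z$ sending all four
generators to $1$; this is the Bestvina--Brady group of a square \cite{BB}. Put
\[
x=g_1g_2^{-1},\qquad y=h_1h_2^{-1},\qquad z=g_1h_1^{-1}.
\]
These elements lie in $K$, and together with $g_1$ they generate $G$. Moreover,
$g_1$ commutes with $y$ and $z$, and $g_1xg_1^{-1}=zxz^{-1}$. It follows that
$K=\langle x,y,z\rangle$ and that $\Z$ acts trivially on $K_{\ab}$. So all the
hypotheses of \cite[Theorem 1.6(1)]{Su} hold, and $b_1(K)=3$.

The kernel of the cup product on the $3$-dimensional space
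$\bigwedge^2H^1(K;\C)$ is dual to $\h_2(K)$. By Theorem~\ref{thm:A}, its
dimension is $\phi_2(K)=\phi_2(G)=2$. For every $s\ne0$, this kernel meets the
plane $s\wedge H^1(K;\C)$ nontrivially. Hence $\RR_1(K)=\C^3$.

On the other hand, write $H^1(G;\C)=\C^2\oplus\C^2$. By the K\"unneth formula,
$(a,b)\cup(a',b')=a\otimes b'-a'\otimes b$. If $a$ and $b$ are both nonzero,
this vanishes only when $(a',b')$ is a multiple of $(a,b)$. So $\RR_1(G)$ lies
in the union of two planes, and it cannot map onto $\RR_1(K)$.

The group $K$ is not graded formal: $\h(K)$ has three generators and one
relation, so $\dim\h_3(K)\ge8-3=5$, whereas $\phi_3(K)=\phi_3(G)=4$. This
contradicts \cite[Theorem 14.2]{Su}, on which the proof of case (1) relies, and
also the last assertion of \cite[Theorem 5.12]{SW-forum}. The Lie algebra
analogue of $K$ is in fact known not to be finitely presented; see
\cite{Bl,KMP}.
\end{example}

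\begin{example}
\label{ex:mod2}
Let $K=F_2=\langle x,y\rangle$ and $G=K\rtimes\Z_2$, where $\Z_2$ inverts $x$
and $y$. This extension is split and $\Z_2$-exact. Since $x^2,y^2\in G'$, the
element $w=[x^2,y^2]$ lies in $G''$. But $w$ survives in the Heisenberg group
over $\Z/8$, which is a finite $2$-group and a quotient of $K/K''$. So $w$
defines a nonzero element of $\gr^{\Z_2}_n(K/K'')$ for some $n\ge2$, and this
element maps to zero in $\gr^{\Z_2}_n(G/G'')$.
\end{example}

\end{document}
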